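\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\EL}{\operatorname{EL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
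\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\gc}[2]{[\![#1,#2]\!]}

\title[A least squares proof of the Wang--Zhi counterexample]
{A least squares proof of the Wang--Zhi counterexample to Connes'
embedding conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang and Zhi exhibited an integer Hermitian polynomial of degree $72$
in six variables whose normalized trace is at least $3/4$ on
selfadjoint matrix contractions and is $-1$ at six involutions of a
group. We give a short, self-contained proof of their theorem.
A single convex quadratic minimization replaces the reconstruction of
approximate commutants and the perturbation theory of subalgebras.
A three-step recursion among the six elementary generators of
$\SL_3(\Z)$ replaces the computer certificate. Only a weak expander
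decomposition is needed, and it follows from a Gram--Schmidt
factorization. The penalty coefficient can be lowered from
$2^{2^{55227}+54}$ to $2^{2^{52}}$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

In 1976 Connes~\cite{Connes} asked whether the moments of every tuple
in a $\mathrm{II}_1$ factor are limits of moments of matrices.
Klep and Schweighofer~\cite{KS} recast the question as one about
noncommutative polynomials with nonnegative trace. Ji, Natarajan,
Vidick, Wright, and Yuen~\cite{JNVWY} answered it negatively by means
of complexity theory.

A second route to the negative answer passes through Kazhdan groups.
Kun~\cite{Kun} decomposed their sofic approximations into expanders.
This was combined with conjugations that compress a subgroup into
itself to produce nonsofic groups, first by
OpenAI~\cite[Chapter~3]{OAI} and then by Kun and Thom~\cite{KT}.
Thom~\cite{Thom} carried the argument over to matrices, assuming that
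commutants of Kazhdan groups in matrix ultraproducts are ultraproducts
of subalgebras. Alekseev, Liu, and Thom~\cite{ALT} proved that
assumption. Wang and Zhi~\cite{WZ} made this chain of results
effective and obtained an explicit separating polynomial; further
explicit examples appear in~\cite{GYZ,Wang}.
The present paper proves the theorem of Wang and Zhi directly. Beyond
matrix analysis, it uses only Brouwer's fixed point theorem and the
normal form in an amalgamated free product.

\subsection{Main result}

Let $X_1,\ldots,X_6$ be noncommuting selfadjoint variables, so that
the adjoint of a word is its reversal. With the words of
Table~\ref{tab:words} and a positive integer $M$, put
\begin{equation}\label{eq:f}
 f=-1+\omega+\omega^*+M\sum_{j=1}^{15}(2-u_j-u_j^*).
\end{equation}
Section~\ref{subsec:group} recalls from~\cite{WZ} a group $\Lambda$
and a tuple $\mathbf a$ of six involutions in it. We write
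$\tau_\Lambda$ for the canonical trace of the group von Neumann
algebra and $\tr_d$ for the normalized trace of $M_d=M_d(\C)$.

\begin{theorem}\label{thm:main}
Let $M\ge2^{2^{52}}$. Then $f$ is a Hermitian polynomial over $\Z$ of
degree $72$ with exactly $33$ monomials, and
\[
 \tau_\Lambda f(\mathbf a)=-1,\qquad \tr_df(A)\ge\frac34
\]
for all $d\ge1$ and all tuples $A\in M_d^6$ of selfadjoint
contractions.
\end{theorem}

The case $M=2^{2^{55227}+54}$ is \cite[Theorem~1.1]{WZ}.
The two trace statements are Proposition~\ref{prop:negative} and
Theorem~\ref{thm:positive} below.

\subsection{The algebraic consequence}

Hermitian squares, terms $b^*(1-X_i^2)b$, and additive commutators all
have nonnegative trace at $\mathbf a$. Hence, as observed
in~\cite{WZ}, $f+\eps$ is not a sum of such terms when $0\le\eps<1$,
although $f$ has positive trace on matrix contractions. This refutes
the form of Connes' conjecture given in~\cite[Theorem~3.18]{KS}.

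\subsection{Earlier work and proof strategy}

The relations $u_j=1$ produce five elements $h$ that behave like
generators of a Kazhdan group, and six elements $U_j$ that behave like
the elementary generators of $\SL_3(\Z)$. Each $U_jhU_j^{-1}$ is a
word in the five elements. Consequently, if a matrix $v$ nearly
commutes with all of them, so does $U_j^*vU_j$. The whole difficulty
is to prove the same for $U_jvU_j^*$, uniformly in the dimension.

The proof in~\cite{WZ} starts from a computer certificate of Netzer
and Thom~\cite{NT}, realized with $18\,326$ squares. Following
\cite{ALT}, it corrects the unitaries to sums of quantum expanders and
builds two subalgebras that model approximate commutants. It then
reconstructs a central partition and, following~\cite{Thom}, turns
near inclusions into exact ones and compares multiplicities.
We construct no model of a commutant. There are three steps.

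\emph{Averaging.} We find one average of short words that makes every
bounded matrix almost invariant (Corollary~\ref{cor:smoothing}).
Over $\F_5$ this is the angle method of~\cite{DJ,EJ}, written as an
inequality of Ozawa's type~\cite{Ozawa}, as in~\cite{WZ}.
For the $U_j$ we multiply averages over the six root subgroups in
cyclic order. Such products, and the device of changing the length of
an average inside a Heisenberg group, are due to
Oppenheim~\cite{Oppenheim}. We add the recursion
\eqref{eq:recursion}, which was suggested by the arguments with
opposite unipotent subgroups of Shalom~\cite{Shalom} and
Mimura~\cite{Mimura}. The words are short because unipotent elements
are distorted~\cite{LMR}.

\emph{Blocks.} We split the space into blocks on which almost
invariant matrices are close to scalars (Theorem~\ref{thm:blocks}).
Selecting pieces of least rank and improving them is the method
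of~\cite{Kun,ALT}, and the resolvents that occur are those
of~\cite[Section~3]{ALT}. Our conclusion is weaker than theirs. A
triangular factorization takes the place of their resolvent commutator
estimates, orthogonalization, and pruning.

\emph{Least squares.} We minimize a strictly convex quadratic function
of a positive operator $Q$ on the Hilbert space of matrices
(Section~\ref{sec:normalization}). Conjugation by $U_j^*$ and left
multiplication by $v$ both lead to near minimizers, so both nearly
commute with $Q$. Near commutation with a unitary passes to its
inverse, and this reverses the compression. The problem has one
parameter for each block. These parameters play the role of the
conditional median of~\cite{KT,Thom}.

The polynomial, the group, the derivation of relations in
Section~\ref{sec:relations}, and the final rounding are those of Wang
and Zhi. They are included, in shortened form, to make the proof
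complete.

\subsection{Notation and preliminaries}

We write $[a,b]=ab-ba$ and $\gc gh=ghg^{-1}h^{-1}$. On $M_d$ we use
$\ip ab=\tr_d(b^*a)$ and the associated norm $\|\cdot\|_2$. The
unnormalized trace and Hilbert--Schmidt norm are $\Tr$ and
$\|\cdot\|_{\HS}$. Fix
\begin{equation}\label{eq:constants}
 \alpha=2^{-2^{16}},\qquad \eps_0=2^{-2^{50}}.
\end{equation}
Throughout, $O(\delta)$ denotes a quantity of modulus or norm at most
$2^{1000}\delta$. Even $O(\alpha^{1/8})$ is therefore smaller than
$2^{-7000}$.

If $a$ is selfadjoint and $\varphi$ is $1$-Lipschitz on its spectrum,
then for every matrix $b$,
\begin{equation}\label{eq:lipschitz}
 \|[b,\varphi(a)]\|_2\le\|[b,a]\|_2.
\end{equation}
If $a\ge0$, $u$ is unitary, and $p_t=1_{(t,\infty)}(a^2)$, then
Connes' coarea estimate~\cite{Connes} states that
\begin{equation}\label{eq:coarea}
 \int_0^\infty p_t\,dt=a^2,\qquad
 \int_0^\infty\|[u,p_t]\|_2^2\,dt\le2\|[u,a]\|_2\|a\|_2.
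\end{equation}
Both are read off in an eigenbasis of $a$. With eigenvalues $a_i$,
the last integral is $d^{-1}\sum|u_{ij}|^2|a_i-a_j|(a_i+a_j)$, and
Cauchy--Schwarz applies.

Section~\ref{sec:relations} contains the group theory,
Section~\ref{sec:spectral} the first two steps, and
Section~\ref{sec:normalization} the third.
Section~\ref{sec:separation} deduces matrix positivity.

\section{Finite relations and the polynomial}\label{sec:relations}

\subsection{The words}

In the free product generated by six involutions $X_1,\ldots,X_6$, put
\begin{equation}\label{eq:dictionary}
\begin{gathered}
 s=X_1,\quad q=X_6,\quad t=X_4X_6,\quad r=t^2,\quad v=t^3,\\
 z_1=X_5X_6,\quad z_2=rz_1r^{-1},\quad z_3=r^{-1}z_1r,\quad
 x=sz_1s,\quad y=qxq,\\
 U_0=X_2X_3,\quad U_1=qU_0q,\quad U_{j+2}=rU_jr^{-1}\quad(0\le j\le3),\\
 c_i=\gc x{z_i},\quad \pi=\gc{c_1^{-1}}{rq\,c_1^{-1}rq},\quad
 W=U_0vU_0^{-1}.
\end{gathered}
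\end{equation}
Note that $qtq=t^{-1}$ and $qz_1q=z_1^{-1}$. In
Table~\ref{tab:words}, the third column defines $\omega$ and the
$u_j$ as literal words. It is obtained from the second by cancelling
equal adjacent letters; for $u_6$ one also conjugates.

\begin{table}[ht]
\caption{The words of \cite{WZ}. A digit $i$ stands for $X_i$.}
\label{tab:words}
\small
$\begin{array}{lllr}
\toprule
&\text{element}&\text{word}&\text{length}\\
\midrule
\omega&z_2^{-1}Wz_2W&
 4645(64)^{2}\,23(46)^{3}\,32(46)^{2}\,546423(46)^{3}\,32&36\\
u_1&t^6&(46)^{6}&12\\
u_2&(qs)^3&(61)^{3}&6\\
u_3&\gc tx&461561641651&12\\
u_4&\gc{U_0}x&231561321651&12\\
u_5&\gc{z_1}{z_2}&5(64)^{2}(65464)^{2}\,5(64)^{2}&20\\
u_6&\gc{c_1}x&156(165)^{2}(156)^{3}(165)^{2}&24\\
u_7&\gc{c_1}{z_2}&
 (156)^{2}(165)^{2}(46)^{2}\,5464(561)^{2}(651)^{2}\,4645(64)^{2}&40\\
u_8&z_1^5&(56)^{5}&10\\
u_9&\gc{U_0}{U_1}&(236)^{2}(326)^{2}&12\\
u_{10}&\gc{U_1}{U_2}&(6236464)^{2}(6326464)^{2}&28\\
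u_{11}&\gc{U_0}{U_2}U_1^{-1}&23(46)^{2}\,23(64)^{2}\,32(4646326)^{2}&28\\
u_{12}&\gc{U_0}{z_1}&23563265&8\\
u_{13}&\gc{U_0}{z_3}&23(64)^{2}\,5(64)^{2}\,632(64)^{2}\,65(46)^{2}&24\\
u_{14}&U_0z_2U_0^{-1}\pi^{-1}&
 23(46)^{2}\,546432\bigl(464(561)^{2}(651)^{2}\bigr)^{2}
 \bigl(464(156)^{2}(165)^{2}\bigr)^{2}&72\\
u_{15}&\gc v{z_1}&(4646465)^{2}&14\\
\bottomrule
\end{array}$
\end{table}

No word in the table is its own reversal, since its first and last
letters differ. Words of equal length use different sets of letters,
except for $u_{10}$ and $u_{11}$, which have different sets of end
letters. The sixteen words and their reversals are thus distinct.
Together with the constant $30M-1$ they give $33$ monomials, and the
degree is $72$.

\subsection{The group model and the negative evaluation}
\label{subsec:group}

Let $E=\EL_3(\F_5[\xi_1^{\pm1},\xi_2^{\pm1},\xi_3^{\pm1}])$ and
$H=\EL_3(\F_5[\xi_1,\xi_2,\xi_3])$ be the groups generated by the
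elementary matrices $e_{ij}(b)$ over these rings. A matrix
$U\in\GL_3(\Z)$ acts on $E$ through $\xi^n\mapsto\xi^{Un}$. Let
$\vartheta$ and $\vartheta'$ be the maps
$X\mapsto P(X^{-1})^{\mathsf T}P^{-1}$ with
\[
 P=\begin{pmatrix}0&0&1\\0&-1&0\\1&0&0\end{pmatrix}
 \quad\text{and}\quad
 P=\begin{pmatrix}1&0&0\\0&0&-\xi_1\\0&-\xi_1&0\end{pmatrix},
\]
respectively. The involution $\vartheta$ preserves $E$ and $H$ and
commutes with $\GL_3(\Z)$. Regard $S_3$ as the permutation matrices
and put
\[
 G'=E\rtimes(\GL_3(\Z)\times\langle\vartheta\rangle),\quad
 H'=H\rtimes(S_3\times\langle\vartheta\rangle),\quad
 \Gamma'=G'*_{H'}\bigl(H'\times\langle v_0\mid v_0^2\rangle\bigr).
\]
Set $x_0=e_{12}(1)$, $y_0=e_{23}(1)$, $z_0=e_{31}(\xi_1)$,
$q_0=\vartheta\,(23)$, and $t_0=(123)^2v_0$. Conjugation by $q_0$
sends $(x_0,y_0,z_0)$ to $(y_0,x_0,z_0^{-1})$, and $\vartheta'$ sends
it to $(z_0,y_0^{-1},x_0)$. These two involutions have a product of
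order three, so they define an action of $S_3$ on
$H_0=\langle x_0,y_0,z_0\rangle$. Call the corresponding
transpositions $q_0$ and $s_0$, and let
\[
 \Lambda=\Gamma'*_{H_0\rtimes\langle q_0\rangle}(H_0\rtimes S_3),
 \qquad
 \mathbf a=(s_0,\ a_0D_0,\ D_0,\ t_0q_0,\ z_0q_0,\ q_0),
\]
where $a_0=e_{12}(1)$ and $D_0=\operatorname{diag}(1,-1,-1)$ are taken
in $\GL_3(\Z)$. The entries of $\mathbf a$ are involutions, because
$D_0$ inverts $a_0$ and $q_0$ inverts $t_0$ and $z_0$.

\begin{proposition}\label{prop:negative}
We have $\tau_\Lambda f(\mathbf a)=-1$.
\end{proposition}
\begin{proof}
At $\mathbf a$, the elements \eqref{eq:dictionary} take the values
$t=t_0$, $r=(123)$, $v=v_0$, $x=x_0$, $y=y_0$, and
\[
 z_i=e_{31}(\xi_i),\quad c_i=e_{32}(-\xi_i),\quad
 \pi=\gc{e_{32}(\xi_1)}{e_{21}(\xi_2)}=e_{31}(\xi_1\xi_2).
\]
Also $U_0,U_1,U_2$ are $e_{12}(1),e_{13}(1),e_{23}(1)\in\GL_3(\Z)$,
and $U_0$ fixes $\xi_1,\xi_3$ and sends $\xi_2$ to $\xi_1\xi_2$.
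The second column of Table~\ref{tab:words} now shows that
$u_j(\mathbf a)=1$ for all $j$. On the other hand,
$\omega(\mathbf a)$ is conjugate to $g^{-1}v_0gv_0$, where
$g=U_0^{-1}z_2U_0=e_{31}(\xi_1^{-1}\xi_2)\notin H'$. In an amalgamated
free product the factors embed and reduced words are
nontrivial~\cite[Chapter~I, \S1]{Serre}. Thus
$\omega(\mathbf a)\ne1$, and its trace is zero.
\end{proof}

\subsection{The relations used in the proof}

Let $\cB=\{x,y,z_1,z_2,z_3\}$ and $\cS=\cB\cup\{U_0,\ldots,U_5\}$,
with the index of $U_j$ read modulo six. We need three kinds of
relations among these eleven letters.
\begin{enumerate}
\item[(R1)] Each $h\in\cB$ satisfies $h^5=1$, and the $z_i$ commute.
In each of the sets $\{x,y\}$, $\{x,z_1,z_2,z_3\}$,
$\{y,z_1,z_2,z_3\}$, the commutator of any two members commutes with
every member.
\item[(R2)] $\gc{U_j}{U_{j+1}}=1$ and
$\gc{U_{j-1}}{U_{j+1}}=U_j^{\pm1}$, with the plus sign for odd $j$.
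\item[(R3)] $U_jhU_j^{-1}=w_{j,h}$ for $h\in\cB$, where $w_{j,h}$ is
the word of length at most $16$ in $\cB^{\pm1}$ found in the next
proof.
\end{enumerate}
Let $\cR$ be the corresponding set of relators. There are fewer than
$200$, each of length less than $20$. An \emph{$\eps$-solution} is a
tuple of unitary matrices indexed by $\cS$ with $\|\rho-1\|_2\le\eps$
for all $\rho\in\cR$.

\begin{lemma}\label{lem:recovery}
Suppose six selfadjoint unitary matrices satisfy
$\|u_j-1\|_2\le\delta$ for all $j$. Then \eqref{eq:dictionary} defines
an $O(\delta)$-solution, and $\|[h,v]\|_2=O(\delta)$ for $h\in\cB$.
\end{lemma}
\begin{proof}
Assume first that all $u_j=1$. Then $t$ commutes with $x$, hence with
$y$. So $r$ fixes $x,y$ and permutes the $z_i$ cyclically, while $q$
acts by $x\leftrightarrow y$, $z_1\mapsto z_1^{-1}$,
$z_2\leftrightarrow z_3^{-1}$. The element $s$ exchanges $x$ and
$z_1$, and inverts $y$ because $sqs=qsq$. Since $v$ commutes with
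$x,y,z_1,r$, it commutes with $\cB$.

The members of $\cB$ are conjugate to $z_1$, so their fifth powers are
trivial, and the $z_i$ commute by $u_5$ and its conjugates under $r$.
The element $c_1$ commutes with $x$ and $z_2$, and also with $z_1$
since $sc_1s=c_1^{-1}$. Thus $z_2$ commutes with
$x^{-1}z_1x=c_1^{-1}z_1$. It follows that $z_1$ commutes with
$xz_2x^{-1}$, hence with $c_2$. Conjugating by $r$, we see that each
$c_i$ commutes with $x,z_1,z_2,z_3$. This is (R1) for the second set.
Conjugation by $q$ gives it for the third, and then $s$, which carries
$\langle z_1,y\rangle$ to $\langle x,y\rangle$, gives it for the first.

We have $rU_jr^{-1}=U_{j+2}$ and $qU_jq=U_{1-j}$, so (R2) consists of
conjugates of $u_9,u_{10},u_{11}$. The element $x$ commutes with
$U_0$, with $U_2$, and therefore with $U_1$. Hence $U_0$ commutes with
$y$, as well as with $x,z_1,z_3$. It conjugates $z_2$ to $\pi$, a word
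of length $16$ in $\cB^{\pm1}$. Conjugation by $r$ and $q$ now gives
all of (R3).

This derivation has fewer than twenty rounds, and each new relator is
a product of at most $1000$ conjugates of earlier ones and their
inverses. The quantity $\|w-1\|_2$ is subadditive and invariant under
conjugation and inversion. In general, therefore, all defects are at
most $1000^{20}\delta$.
\end{proof}

\section{Spectral estimates and block decomposition}\label{sec:spectral}

Fix an $\eps$-solution in $M_d$. A \emph{family} is a finite sequence
$\zeta=(b_\nu)$ in $M_d$, with $\|\zeta\|_2^2=\sum\|b_\nu\|_2^2$.
A word $w$ in $\cS^{\pm1}$ acts unitarily on families by
$w\zeta=(wb_\nu w^*)$, and an \emph{average} is a convex combination
of these actions. Put
\[
 \cE(\zeta)=\sum_{g\in\cS}\|g\zeta-\zeta\|_2^2,\qquad
 \cE_H(\zeta)=\sum_{h\in\cB}\|h\zeta-\zeta\|_2^2.
\]
A single matrix counts as a family. If $\Phi$ is an average of words
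of length at most $L$, telescoping gives
\begin{equation}\label{eq:length}
 \|\Phi\zeta-\zeta\|_2\le L\,\cE(\zeta)^{1/2},
\end{equation}
with $\cE_H$ in place of $\cE$ when the words involve only $\cB$.

Call $\zeta$ \emph{bounded} if $\sum b_\nu^*b_\nu\le1$ and
$\sum b_\nu b_\nu^*\le1$. Averages preserve boundedness, and a bounded
family satisfies $\|\zeta\|_2\le1$ and
\begin{equation}\label{eq:transfer}
 \|w\zeta-w'\zeta\|_2\le2\|w-w'\|_2.
\end{equation}
So an identity derived with $m$ uses of relators holds on bounded
families up to $2m\eps$. For instance, $hg^{-1}=g^{-1}(ghg^{-1})$ and
(R3) give
\begin{equation}\label{eq:compression}
 \cE_H(g^{-1}\zeta)^{1/2}\le40\bigl(\cE_H(\zeta)^{1/2}+\eps\bigr)
 \qquad(g\in\cS,\ \zeta\text{ bounded}).
\end{equation}

\subsection{The estimate over \texorpdfstring{$\F_5$}{F5}}

Let $V_1,V_2,V_3$ be the uniform averages of the words $x^i$, of the
words $y^i$, and of the words $z_1^iz_2^jz_3^l$, with exponents in
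$\{0,\ldots,4\}$. Put $P_i=V_i^*V_i$ and $\Delta=\sum_i(1-P_i)$. Then
$0\le P_i\le1$, and $1-\Delta/3$ is an average of words of length at
most $24$. The number $\ip{(1-P_i)\zeta}\zeta$ is half the mean of
$\|w\zeta-w'\zeta\|_2^2$ over pairs of words of $V_i$, whence
\begin{equation}\label{eq:comparable}
 2^{-14}\cE_H(\zeta)\le\ip{\Delta\zeta}\zeta\le2^9\cE_H(\zeta).
\end{equation}

\begin{proposition}\label{prop:field}
Every bounded family satisfies
$\|\Delta\zeta\|_2^2\ge\frac1{10}\ip{\Delta\zeta}\zeta-O(\eps)$.
\end{proposition}
\begin{proof}
Fix $i<j$, and let $\Gamma$ be the group presented by the letters of
$V_i,V_j$ and their relations (R1). Its commutator subgroup is central
of exponent five. Collecting letters gives a normal form with at most
seven exponents in $\{0,\ldots,4\}$, and the matrices of
Section~\ref{subsec:group} show that this form is unique.

In a unitary representation of $\Gamma$, the operators $P_i,P_j$ are
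projections, and they commute on the vectors fixed by the commutator
subgroup. Let $\eta=P_j\eta$ be orthogonal to those vectors, and let
$g\ne1$ be a word of $V_i$. As $w$ runs over the words of $V_j$, the
element $w^{-1}gw$ runs uniformly over a coset of the commutator
subgroup. Averaging $\ip{g\eta}\eta=\ip{w^{-1}gw\eta}\eta$ gives
$\ip{g\eta}\eta=0$. Hence $\|P_i\eta\|^2=\|\eta\|^2/5$, and the nonzero
spectrum of $2-P_i-P_j$ is at least $1-5^{-1/2}>11/20$. Therefore
\[
 (2-P_i-P_j)^2-\tfrac{11}{20}(2-P_i-P_j)=B^*B
 \quad\text{for some }B\in\C[\Gamma].
\]
By Cauchy--Schwarz, the coefficients of $B$ have absolute sum at most
$2\cdot5^{7/2}$. With $B$ in normal form, the words in this identity
have length at most $128$, and collecting one of them uses far fewer
than $2^{100}$ relators. By \eqref{eq:transfer}, the quadratic form of
the left side at $\zeta$ is at least $-2^{130}\eps$. Sum over $i<j$
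and use
\[
 \sum_{i<j}(2-P_i-P_j)=2\Delta,\qquad
 \sum_{i<j}(2-P_i-P_j)^2=\Delta^2+\sum_i(1-P_i)^2\le\Delta^2+\Delta.
 \qedhere
\]
\end{proof}

\subsection{The estimate for the integer actions}

For the rest of Section~\ref{sec:spectral} let $\eps=\eps_0$. Put
\[
 k=2^{20},\qquad N=2^{4k},\qquad L_*=2^{2^{46}},
 \qquad\text{so that}\quad N^{-1/4}=2^{-k}=\alpha^{16}.
\]
By (R2), powers of $U_j$ commute with powers of $U_{j\pm1}$, and
\begin{equation}\label{eq:heisenberg}
 \gc{U_{j-1}^l}{U_{j+1}^{l'}}=U_j^{\pm ll'}.
\end{equation}
We use these identities only with exponents at most $L_*^2$. Moving
one letter at a time, each needs fewer than $L_*^8$ relators, so its
error on a bounded family is at most $2^{1-2^{49}}$. These errors are
absorbed by the $O$-terms below, and we suppress them.

For a unitary $u$, the Fej\'er average
$K_L(u)=L^{-2}\sum_{0\le i,i'<L}u^{i-i'}$ is a positive contraction,
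$K_1(u)=1$, and
\begin{equation}\label{eq:folner}
 \|(u^l-1)K_L(u)\|\le2|l|/L.
\end{equation}
For $|\theta|\le1/2$, the function
$\widehat K_L(\theta)=K_L(e^{2\pi i\theta})$ lies between
$1-2\pi L|\theta|$ and $(2L\theta)^{-2}$.

\begin{lemma}\label{lem:heisenberg}
Let $U,U'$ be $U_{j-1},U_{j+1}$ in either order, and take integers
$N^2\le L,L'\le L_*$ and $1\le D\le D'\le LL'/N^3$. Let $\zeta$ be
bounded, with $\|U'^{\,l}\zeta-\zeta\|_2\le\delta$ for $|l|\le L'$.
Then $\eta=(K_D(U_j)-K_{D'}(U_j))\zeta$ satisfies
\[
 \|K_L(U)\eta\|_2^2\le
 \min\bigl\{\tfrac12\|\eta\|_2^2,\ 1/D\bigr\}+O(\delta+1/N).
\]
\end{lemma}
\begin{proof}
We have $\|\eta\|_2\le1$, and $\eta$ inherits the invariance of
$\zeta$. Let $\mu$ be the spectral measure of $U_j$ at $\eta$, on
$[-\frac12,\frac12]$. For $|l|\le L$ and $|l'|\le L'$, conjugating
$U^l$ by $U'^{\,l'}$ gives
$\ip{U^l\eta}\eta=\ip{U_j^{\pm ll'}U^l\eta}\eta+O(\delta)$.
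Average over $l'$ with Fej\'er weights. Writing
$V=L'^{-1}\sum_{0\le i<L'}U_j^{li}$, we obtain
\[
 |\ip{U^l\eta}\eta|\le|\ip{U^lV\eta}{V\eta}|+O(\delta)
 \le\int\widehat K_{L'}(l\theta)\,d\mu(\theta)+O(\delta).
\]
Now $\|K_L(U)\eta\|_2^2\le\ip{K_L(U)\eta}\eta$, which is a mean of
$\ip{U^l\eta}\eta$ over intervals of $L$ consecutive integers $l$.

Suppose $|\theta|\ge N^2/(LL')$. In such an interval, the proportion
of $l$ for which $l\theta$ is within $N/L'$ of an integer is at most
\[
 \frac1L\,(L|\theta|+2)\Bigl(\frac{2N}{L'|\theta|}+1\Bigr)
 \le|\theta|+\frac8N,
\]
and $\widehat K_{L'}(l\theta)\le N^{-2}$ for the other $l$. The
remaining $\theta$ have $\mu$-measure $O(N^{-2})$, because
$|\widehat K_D-\widehat K_{D'}|\le2\pi/N$ there. Thus
\[
 \|K_L(U)\eta\|_2^2\le\int|\theta|\,d\mu(\theta)+O(\delta+1/N).
\]
The two bounds follow from $|\theta|\le1/2$ and from
$|\theta|\,|\widehat K_D(\theta)-\widehat K_{D'}(\theta)|^2\le1/D$.
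\end{proof}

For $0\le j\le7k$, put $L_j=N^{2j+4}\le L_*$ and $T_j=K_{L_j}(U_j)$.

\begin{proposition}\label{prop:integer}
Let $\zeta$ be bounded and $\zeta_j=T_jT_{j+1}\cdots T_{7k}\zeta$.
Then $\|U_j\zeta_0-\zeta_0\|_2=O(2^{-k})$ for every $j$.
\end{proposition}
\begin{proof}
By \eqref{eq:folner}, $U_j^l$ moves $\zeta_j$ by at most $2/N$ when
$|l|\le L_j/N$. The bound $1/D$ in Lemma~\ref{lem:heisenberg}, with
$L=L_j$ and $L'=L_{j+2}/N$, therefore allows us to change the length
of the second average in $\zeta_j$. For $j+2\le7k$,
\begin{equation}\label{eq:change}
 \zeta_j=T_jK_D(U_{j+1})\zeta_{j+2}+O(N^{-1/2})
 \qquad(N\le D\le L_j^2).
\end{equation}
By \eqref{eq:heisenberg} and \eqref{eq:folner}, $U_j^l$ and
$U_{j+2}^{l'}$ commute up to $2|ll'|/D$ next to a factor
$K_D(U_{j+1})$. Taking $D=L_j^2$, we can move a power of $U_{j+2}$
across the first two factors of \eqref{eq:change}, and get
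\begin{equation}\label{eq:third}
 U_{j+2}^l\zeta_j=\zeta_j+O(N^{-1/2})\qquad(|l|\le L_j/N).
\end{equation}

Now let $j+6\le7k$, and apply \eqref{eq:change} to $\zeta_{j+1}$ with
$D=N$. Since $NL_j=L_{j+1}/N$, the averages $T_j$ and $K_N(U_{j+2})$
commute up to $2/N$ next to $T_{j+1}$. Hence
\[
 \zeta_{j+1}-\zeta_j=(1-T_j)\zeta_{j+1}
 =K_N(U_{j+2})T_{j+1}(1-T_j)\zeta_{j+3}+O(N^{-1/2}).
\]
By \eqref{eq:third}, $\zeta_{j+3}$ is almost fixed by powers of
$U_{j+5}=U_{j-1}$. The other bound in Lemma~\ref{lem:heisenberg}, with
$(L,L',D,D')=(L_{j+1},L_{j+3}/N,1,L_j)$, gives
\[
 \|\zeta_{j+1}-\zeta_j\|_2
 \le2^{-1/2}\|(1-T_j)\zeta_{j+3}\|_2+O(N^{-1/4}).
\]
As $U_{j+6}=U_j$, \eqref{eq:third} also gives
$(1-T_j)\zeta_{j+4}=O(N^{-1/2})$. Since $1-T_j$ is a contraction,
\begin{equation}\label{eq:recursion}
 \|\zeta_{j+1}-\zeta_j\|_2
 \le2^{-1/2}\|\zeta_{j+4}-\zeta_{j+3}\|_2+O(N^{-1/4}).
\end{equation}
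Iterating $2k$ times shows that $\zeta_0,\ldots,\zeta_5$ agree up to
$O(2^{-k})$. Each $\zeta_j$ is fixed by $U_j$ up to $2/N$, and the
claim follows.
\end{proof}

\begin{corollary}\label{cor:smoothing}
There is an average $\Phi$ of words of length at most $2^{140}$ such
that $\cE(\Phi\zeta)=O(\alpha^{16})$ for every bounded $\zeta$.
\end{corollary}
\begin{proof}
If $|l|\le L^2$, write $l=l_1L+l_0$ with $|l_0|,|l_1|\le L$. By
\eqref{eq:heisenberg}, $U_j^l$ is a product of five powers with
exponents at most $L$. By induction, every $U_j^l$ with $|l|\le L_*$
equals a word of length at most $2\cdot5^{46}<2^{108}$. Substitute
these words in $T_0\cdots T_{7k}$. The result is an average $\Psi$ of
words of length at most $2^{131}$, and $\eta=\Psi\zeta$ is fixed by
each $U_j$ up to $O(2^{-k})$.

By Proposition~\ref{prop:field} and
$\Delta(1-\Delta/3)^2\le\Delta-\Delta^2/3$, applying $1-\Delta/3$ to a
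bounded family multiplies the quadratic form of $\Delta$ by at most
$29/30$, up to $O(\eps_0)$. So $\Pi=(1-\Delta/3)^{60k}$ satisfies
$\cE_H(\Pi\eta)^{1/2}=O(2^{-k})$. By \eqref{eq:compression} and
\eqref{eq:length}, $\Pi$ moves both $\Pi\eta$ and $U_j^{-1}\Pi\eta$ by
$O(2^{-k})$. As $\Pi$ is selfadjoint, we have, up to $O(2^{-k})$,
\[
 \ip{\Pi\eta}{U_j^{-1}\Pi\eta}\approx\ip{U_j\eta}{\Pi\eta}
 \approx\ip\eta{\Pi\eta}\approx\|\Pi\eta\|_2^2.
\]
Thus $\|U_j\Pi\eta-\Pi\eta\|_2^2=O(2^{-k})$, and we may take
$\Phi=\Pi\Psi$.
\end{proof}

\subsection{Decomposition into expanding blocks}

For a nonzero projection $e_i$ we write
$\tau_i(b)=\Tr(e_ib)/\Tr(e_i)$.

\begin{theorem}\label{thm:blocks}
Given an $\eps_0$-solution $(g)_{g\in\cS}$ in $M_d$, there are an
integer $n\in[d/2,2d]$, nonzero projections $e_i\in M_n$ with sum $1$,
an $\alpha^2$-solution $(\widetilde g)_{g\in\cS}$ in $M_n$ commuting
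with them, and a contraction $Y:\C^n\to\C^d$ with the following
properties.
\begin{enumerate}
\item[(i)] With norms normalized by $d$, we have
$\|gY-Y\widetilde g\|_2=O(\alpha^3)$ for $g\in\cS$, and
$\|1-YY^*\|_2\le2^{-100}$.
\item[(ii)] In $M_n$, if $0\le F\le1$ commutes with the $e_i$ and
$\cE(F)\le\alpha$, then $\|F-\sum_i\tau_i(F)e_i\|_2\le2^{-15}$.
\end{enumerate}
\end{theorem}
\begin{proof}
In this proof, $\tr=d^{-1}\Tr$ and
$\|\cdot\|_2=d^{-1/2}\|\cdot\|_{\HS}$ for matrices of every shape.
Put $\kappa=2^{-360}$ and, for $b\in M_d$,
\[
 \cD(b)=\alpha^{-12}\Bigl(\cE(\Phi b)
   +\sum_{\rho\in\cR}\|(\rho-1)\cdot\Phi b\|_2^2\Bigr),
\]
where the dot is the matrix product. By
Corollary~\ref{cor:smoothing}, the sum of $\cD$ over a bounded family
is $O(\alpha^4)$.

\emph{Selection.} Start with $S_0=0$. Given $S_{i-1}$, let $p_i$ be a
nonzero projection of least rank satisfying
\begin{equation}\label{eq:selection}
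 \cE(p)+\cD(p)+\tr(pS_{i-1})\le\kappa\tr p,
\end{equation}
and stop if there is none. The positive contraction $b=\Phi p_i$ has
$\cE(b)\le\alpha^{12}\tr p_i$ and, by \eqref{eq:length},
$\|b-p_i\|_2\le2^{-40}\|p_i\|_2$. By \eqref{eq:coarea} and
$2\sqrt{11}<7$, we can choose $t\in[\frac13,\frac23]$ so that
$\hat p_i=1_{(t,\infty)}(b)$ satisfies the first of the estimates
\begin{equation}\label{eq:improved}
 \cE(\hat p_i)\le21\alpha^6\tr p_i,\quad
 \|(\rho-1)\hat p_i\|_2^2\le9\alpha^{12}\tr p_i,\quad
 \|\hat p_i-p_i\|_2\le3\cdot2^{-40}\|p_i\|_2.
\end{equation}
The second holds because $\hat p_i\le9b^2$. For the third, expand in
eigenbases of $b$ and $p_i$, and use
$|1_{(t,\infty)}(s)-s'|\le3|s-s'|$ for $s'\in\{0,1\}$. In particular,
the ranks of $p_i$ and $\hat p_i$ differ by a factor less than two.
Set $S_i=S_{i-1}+\hat p_i$.

To bound the total rank, put $\theta=\sqrt\kappa$ and
$R_i=\theta(\theta+S_i)^{-1}$. Since
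$(1-R_{i-1})^2\le S_{i-1}/\theta$, \eqref{eq:selection} and
\eqref{eq:improved} give
$\|(1-R_{i-1})\hat p_i\|_2\le2^{-37}\|\hat p_i\|_2$. The resolvent
identity
\[
 R_{i-1}-R_i
 =R_{i-1}\hat p_i(\theta+\hat p_iR_{i-1}\hat p_i)^{-1}\hat p_iR_{i-1}
\]
then yields
$\tr(R_{i-1}-R_i)\ge(1+\theta)^{-1}\|R_{i-1}\hat p_i\|_2^2
\ge(1-2^{-35})\tr\hat p_i$. The left sides have sum at most $1$. So
the process stops, say after $m$ steps, and
\begin{equation}\label{eq:dimension}
 n:=\sum_{i=1}^m\rank\hat p_i\le(1+2^{-34})d.
\end{equation}

\emph{Orthogonalization.} Let
$\cK=\bigoplus_i\hat p_i\C^d\cong\C^n$ be the external direct sum,
with coordinate projections $e_i$. Let $M_d$ act diagonally on
$(\C^d)^{m+1}$, and define
\[
 \iota:\cK\to(\C^d)^{m+1},\qquad
 \iota(\eta_1,\ldots,\eta_m)
 =\Bigl(\sum_i\eta_i,\ \kappa\eta_1,\ldots,\kappa\eta_m\Bigr).
\]
The Gram--Schmidt process factors $\iota=JT$, where $J$ is an isometry,
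$T$ is block upper triangular, and $\|T^{-1}\|\le1/\kappa$. For
$g\in\cS^{\pm1}$ put $g'=\bigoplus_i\hat p_ig\hat p_i$. By
\eqref{eq:improved}, $\|g\iota-\iota g'\|_2\le10\alpha^3$, and hence
\[
 gJ=J\,(Tg'T^{-1})+O(\alpha^3).
\]
Here $Tg'T^{-1}$ is block upper triangular. Thus $(1-JJ^*)gJ$ and the
part of $J^*gJ$ below the block diagonal are $O(\alpha^3)$. The same
statement for $g^{-1}$ controls the part above the diagonal. So
$gJ=Jg''+O(\alpha^3)$, where the contraction $g''$ is the block
diagonal of $J^*gJ$. Choose a block diagonal unitary $\widetilde g$
with $g''=\widetilde g|g''|$. Since
$\|\widetilde g-g''\|_2^2\le\|\widetilde g\|_2^2-\|g''\|_2^2
=\|gJ-Jg''\|_2^2$, we obtain
\begin{equation}\label{eq:intertwine}
 gJ=J\widetilde g+O(\alpha^3)\qquad(g\in\cS).
\end{equation}
For $\rho\in\cR$, \eqref{eq:improved} gives
$\|(\rho-1)J\|_2\le\kappa^{-1}\|(\rho-1)\iota\|_2=O(\alpha^6)$. With
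\eqref{eq:intertwine}, this shows that the $\widetilde g$ satisfy all
relations up to $O(\alpha^3)$.

Write $J=(Y,J_1,\ldots,J_m)$. The first estimate in (i) follows from
\eqref{eq:intertwine}, and
$JJ^*=\iota(\iota^*\iota)^{-1}\iota^*$ gives
$YY^*=S_m(\kappa^2+S_m)^{-1}$. If $\eta\in e_i\cK$ and $j<i$, then
$J\eta$ is orthogonal to $\iota(e_j\cK)$, which means that
$\hat p_jY\eta=-\kappa J_j\eta$. Summing the squared norms over $j<i$,
we find
\begin{equation}\label{eq:fresh}
 e_iY^*S_{i-1}Ye_i\le\kappa^2e_i.
\end{equation}

\emph{Expansion.} Let $b_1,\ldots,b_{m+1}\in M_d$ be positive, with
$\sum b_i^2\le1$ and $\rank b_i<\rank p_i$ for $i\le m$. Every nonzero
projection $1_{(t,\infty)}(b_i^2)$, $t>0$, violates
\eqref{eq:selection} at step $i$. Weighted by the square roots of the
lengths of the intervals of $t$ on which they occur, these projections
form a bounded family. Integrating with \eqref{eq:coarea} gives
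\begin{equation}\label{eq:expansion}
 \kappa\sum_i\|b_i\|_2^2\le7\Bigl(\sum_i\cE(b_i)\Bigr)^{1/2}
 +\sum_i\tr(b_i^2S_{i-1})+O(\alpha^4).
\end{equation}
First take $b_{m+1}=1-YY^*$ and all other $b_i=0$. We have
$b_{m+1}^2S_m\le\kappa^2$ and $\cE(b_{m+1})^{1/2}=O(\alpha^3)$, so
$\|1-YY^*\|_2^2\le2\kappa$. This completes (i). It also gives
$n\ge d/2$, so that $(\widetilde g)$ is an $\alpha^2$-solution, and
with \eqref{eq:dimension} it gives
\begin{equation}\label{eq:isometry}
 \tr(1-Y^*Y)\le2^{-34}+2^{-100}.
\end{equation}

Now let $F$ be as in (ii), and let $\mu_i$ be a median eigenvalue of
its $i$th block. Fix a sign, and put $F_i=e_i(F-\mu_i)_\pm$,
$b_i=YF_iY^*$, and $b_{m+1}=0$. Then
$\rank b_i\le\frac12\rank e_i<\rank p_i$ and $b_i^2\le Ye_iY^*$. By
(i) and \eqref{eq:lipschitz}, the first term on the right of
\eqref{eq:expansion} is $O(\alpha^{1/2})$; here the errors
$(gY-Y\widetilde g)e_i$ add in squares. By \eqref{eq:fresh}, the
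second term is at most $2\kappa^2$. Thus $\sum\|b_i\|_2^2\le3\kappa$.
With $G_i=e_iY^*Ye_i$, we have
\[
 \|F_i\|_2^2-\|b_i\|_2^2
 =\tr\bigl((F_i^2+F_iG_iF_i)(e_i-G_i)\bigr)\le2\tr(e_i-G_i).
\]
So $\sum\|F_i\|_2^2\le2^{-32}$ by \eqref{eq:isometry}. Add the two
signs and change the denominator from $d$ to $n$. The distance from
$F$ to $\sum\mu_ie_i$ is then at most $2^{-15}$, and replacing the
medians by the means can only decrease it.
\end{proof}

\section{Normalization by least squares}\label{sec:normalization}

In this section we fix nonzero projections $e_i\in M_n$ with sum $1$
and an $\alpha^2$-solution that commutes with them and satisfies
Theorem~\ref{thm:blocks}(ii). We drop the tildes and write
$\tr=\tr_n$. The goal is Theorem~\ref{thm:normalization}, which
reverses \eqref{eq:compression}.

\subsection{The minimization problem}

Regard $M_n=\bigoplus_iM_ne_i$ as a Hilbert space. Let $L_a$, $R_a$,
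and $\Ad(w)$ denote left multiplication, right multiplication, and
conjugation; $\Tr$ and $\|\cdot\|_{\HS}$ now refer to operators on
this space. Consider the cone of positive operators $Q$ that preserve
each $M_ne_i$. Such an operator can be written
$Q=\sum_\nu\ip{\,\cdot\,}{b_\nu}b_\nu$, for a family $\zeta=(b_\nu)$
each of whose members lies in some $M_ne_i$. Put
\[
 F=\sum_\nu b_\nu^*b_\nu,\qquad C=\sum_\nu b_\nu b_\nu^*.
\]
Then $\Tr(R_aQ)=\tr(aF)$ and $\Tr(L_aQ)=\tr(aC)$. So $F$ and $C$
depend linearly on $Q$, and $\tr F=\tr C=\Tr Q$. The matrix $F$
commutes with the $e_i$.

Given numbers $\lambda_i>0$, let $\lambda$ act on $M_ne_i$ as
multiplication by $\lambda_i$. Put $Z=\lambda^{1/2}Q$ and
\[
 \|Q\|_\lambda^2=\|F\|_2^2+\|C\|_2^2+\|Z\|_{\HS}^2,\qquad
 \mathcal J(Q)=\tfrac12\|Q\|_\lambda^2-\Tr Q+20\Tr(\Delta Q).
\]
The quadratic part is positive definite. Hence $\mathcal J$ has a
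unique minimizer in the cone, and it depends continuously on
$\lambda$. From now on $Q,\zeta,F,C,Z$ refer to this minimizer.

For orientation only, take an exact solution with a single block, and
write the commutant of $\cB$ as $\bigoplus_jM_{r_j}\otimes1_{s_j}$.
On the $j$th summand, $F$ is then the scalar
$nr_j/(2nr_j+\lambda s_j)$. Up to normalization, this is the bounded
scale used in~\cite[Section~4]{Thom}.

\begin{lemma}\label{lem:minimizer}
Put $K=1-L_C-R_F-20\Delta$. Then
\begin{equation}\label{eq:optimality}
 Z^2=KQ,\qquad K\le\lambda Q\le1.
\end{equation}
The family $\zeta$ is bounded, and $\cE_H(\zeta)=O(\alpha^2)$.
\end{lemma}
\begin{proof}
The gradient of $\mathcal J$ at $Q$ is $\lambda Q-K$, which preserves
each $M_ne_i$. Minimality gives $\lambda Q-K\ge0$ and
$\Tr((\lambda Q-K)Q)=0$, and so $\lambda Q^2=KQ$. Then
$Q(\lambda Q)Q=QKQ\le Q^2$, and \eqref{eq:optimality} follows.

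Let $a$ be either $C$ or the spectral projection for its largest
eigenvalue $\mu$. For every unitary $w$, Cauchy--Schwarz gives
\[
 \re\Tr(L_a\Ad(w)Q)=\re\sum_\nu\tr(b_\nu^*a\,wb_\nu w^*)
 \le\tfrac12\tr(aC)+\tfrac12\tr(awCw^*)\le\tr(aC).
\]
Since $1-\Delta/3$ is an average, it follows that
\begin{equation}\label{eq:sign}
 \re\Tr(L_a\Delta Q)=\re\Tr(\Delta L_aQ)\ge0.
\end{equation}
The same holds with $R_a$ and $F$ in place of $L_a$ and $C$.
Take for $a$ the spectral projection, and use $L_aR_F\ge0$:
\[
 0\le\Tr(L_aZ^2)=\Tr(L_aKQ)\le\tr(aC)-\tr(aC^2)=\mu(1-\mu)\tr a.
\]
Thus $C\le1$, and likewise $F\le1$. Next, \eqref{eq:sign} for $L_C$
and $R_F$, followed by Proposition~\ref{prop:field}, gives
\[
 0\le\Tr(\Delta Z^2)\le\ip{\Delta\zeta}\zeta-20\|\Delta\zeta\|_2^2
 \le-\ip{\Delta\zeta}\zeta+O(\alpha^2).
\]
The last claim follows from \eqref{eq:comparable}.
\end{proof}

\begin{lemma}\label{lem:scales}
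The $\lambda_i$ can be chosen so that, for every $i$, we have
$\tau_i(F)\le\frac14$, and either $\tau_i(F)=\frac14$ or
$\tau_i(C)\ge\frac12$.
\end{lemma}
\begin{proof}
Consider the continuous map of the box
$\frac14\le\lambda_i\le5n^2$ that replaces each $\lambda_i$ by the
point of $[\frac14,5n^2]$ nearest to $\lambda_i+\tau_i(F)-\frac14$.
By Brouwer's theorem it has a fixed point. The bound $\lambda Q\le1$
gives $\tau_i(F)\le n^2/\lambda_i$, which excludes $\lambda_i=5n^2$.
So $\tau_i(F)\le\frac14$, with equality unless $\lambda_i=\frac14$.
In that case, evaluate $K\le\lambda Q$ at the vector $e_i$. Since
$\Delta e_i=0$ and $\|Q\|\le\Tr Q\le1$, we get
$1-\tau_i(C)-\tau_i(F)\le\frac14$.
\end{proof}

\subsection{Approximate symmetries of the minimizer}

\begin{lemma}\label{lem:symmetry}
For $g\in\cS$, both $\|[g,F]\|_2$ and $\|[\Ad(g),Z]\|_{\HS}$ are
$O(\alpha)$. If $\eta=(c_\mu)$ is a bounded family with
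$\cE_H(\eta)\le\alpha$, then
\[
 \sum_\mu\|[c_\mu,C]\|_2^2+\sum_\mu\|[L_{c_\mu},Z]\|_{\HS}^2
 =O(\alpha^{1/2}).
\]
\end{lemma}
\begin{proof}
Every $Q'$ in the cone satisfies
$\mathcal J(Q')\ge\mathcal J(Q)+\frac12\|Q'-Q\|_\lambda^2$. If $Q'$
comes from a family $\zeta'$, and if $\Tr Q'=\Tr Q$ and
$\|Q'\|_\lambda\le\|Q\|_\lambda$, this implies
\begin{equation}\label{eq:convexity}
 \|Q'-Q\|_\lambda^2\le40\Tr(\Delta Q')\le2^{15}\cE_H(\zeta').
\end{equation}
For $\zeta'=g^{-1}\zeta$, the operators $F,C,Z$ are replaced by their
conjugates under $g^{-1}$ or $\Ad(g)^{-1}$, and
$\cE_H(\zeta')=O(\alpha^2)$ by \eqref{eq:compression}. This proves the
first claim.

For the second, let $a$ run through the matrices
\[
 \tfrac12c_\mu,\qquad\tfrac12c_\mu^*,\qquad
 \Bigl(1-\tfrac14\sum_\mu(c_\mu^*c_\mu+c_\mu c_\mu^*)\Bigr)^{1/2}.
\]
Then $\sum a^*a=\sum aa^*=1$. The matrix under the root is at least
$1/2$, so the product rule and \eqref{eq:lipschitz} give
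$\sum\cE_H(a)=O(\alpha)$. The family $\zeta'=(ab_\nu)_{a,\nu}$
therefore has $\cE_H(\zeta')\le2\sum\cE_H(a)+2\cE_H(\zeta)=O(\alpha)$,
and
\[
 F'=F,\qquad C'=\sum_aaCa^*,\qquad Z'=\sum_aL_aZL_a^*.
\]
Unital completely positive maps that preserve the trace contract the
Hilbert--Schmidt norm, so \eqref{eq:convexity} applies. It shows that
$C'-C$ and $Z'-Z$ are $O(\alpha^{1/2})$. Finally,
\[
 \sum_a\|[a,C]\|_2^2=2\tr\bigl(C(C-C')\bigr),\qquad
 \sum_a\|[L_a,Z]\|_{\HS}^2=2\Tr\bigl(Z(Z-Z')\bigr),
\]
while $\|C\|_2\le1$ and $\Tr Z^2\le\Tr Q\le1$.
\end{proof}

\subsection{Reversing the compression}

\begin{theorem}\label{thm:normalization}
Let $v\in M_n$ be a contraction with $\cE_H(v)\le\alpha$. Then
$\|[h,gvg^*]\|_2\le1/10$ for all $h\in\cB$ and $g\in\cS$.
\end{theorem}
\begin{proof}
Choose $\lambda$ as in Lemma~\ref{lem:scales}. Put $W=gvg^*$ and
$\Sigma=|hWh^*-W|^2$, so that $0\le\Sigma\le4$ and
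$\tr\Sigma=\|[h,W]\|_2^2$.

By Lemma~\ref{lem:symmetry}, $Z$ commutes with $\Ad(g)$ and $L_v$ up
to $O(\alpha^{1/4})$ in $\|\cdot\|_{\HS}$. The same is then true for
$L_W=\Ad(g)L_v\Ad(g)^{-1}$. Since $Z^2\le Q$, we also have
$\|(\Ad(h)-1)Z\|_{\HS}^2\le\cE_H(\zeta)=O(\alpha^2)$. Up to
$O(\alpha^{1/4})$, therefore,
\[
 L_{hWh^*}Z\approx L_{hWh^*}\Ad(h)Z=\Ad(h)L_WZ
 \approx\Ad(h)ZL_W\approx ZL_W\approx L_WZ.
\]
In other words,
\begin{equation}\label{eq:weighted}
 \Tr(L_\Sigma Z^2)=O(\alpha^{1/2}).
\end{equation}

To remove the weight $Z^2$, we show that $C$ is close to $\frac14$.
Put $\beta=2^{-15}$. By Lemma~\ref{lem:symmetry},
$\cE(F)\le\alpha$. Theorem~\ref{thm:blocks}(ii) and
Lemma~\ref{lem:scales} then give
\begin{equation}\label{eq:Fupper}
 \tr(aF)\le\tfrac14\tr a+\beta\|a\|_2\qquad(a\ge0).
\end{equation}
Let $\phi=(C-\frac14)_+$. Apply Lemma~\ref{lem:symmetry} to the family
$\zeta$ itself. With \eqref{eq:lipschitz}, it yields
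$\tr(\phi C)-\tr(\phi F)=\sum\tr(b_\nu^*[\phi,b_\nu])
=O(\alpha^{1/4})$. Hence
\[
 \|\phi\|_2^2=\tr\bigl(\phi(C-\tfrac14)\bigr)
 \le\beta\|\phi\|_2+O(\alpha^{1/4}),
\]
and $\tr\phi\le\|\phi\|_2\le\beta+O(\alpha^{1/8})$. Both alternatives
in Lemma~\ref{lem:scales} imply $\frac14-\tau_i(F)\le\tau_i(\phi)$.
As $\tr C=\tr F$, we conclude that
\begin{equation}\label{eq:Cflat}
 \tr|C-\tfrac14|=2\tr\phi+\tfrac14-\tr F\le3\tr\phi
 \le3\beta+O(\alpha^{1/8}).
\end{equation}

Now substitute $Z^2=KQ$ in \eqref{eq:weighted}. The term containing
$\Delta$ has modulus at most $80\|\Delta\zeta\|_2=O(\alpha)$. By
\eqref{eq:Fupper} with $a=\sum b_\nu^*\Sigma b_\nu\le4$, we have
$\Tr(L_\Sigma R_FQ)\le\frac14\tr(\Sigma C)+4\beta$. Thus
\[
 \tr\bigl(\Sigma\,C(\tfrac34-C)\bigr)\le4\beta+O(\alpha^{1/2}).
\]
For $0\le s\le1$,
$s(\frac34-s)=\frac18-(s-\frac14)(s-\frac12)
\ge\frac18-\frac12|s-\frac14|$. With \eqref{eq:Cflat} this gives
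$\frac18\tr\Sigma\le10\beta+O(\alpha^{1/8})$, and so
$\tr\Sigma<1/100$.
\end{proof}

\section{The reflection estimate and trace separation}
\label{sec:separation}

We first carry Theorem~\ref{thm:normalization} back to the original
matrices, and then pass from unitaries to contractions.

\begin{theorem}\label{thm:reflection}
Given an $\eps_0$-solution in $M_d$ and a contraction $v$ with
$\|[h,v]\|_2\le\eps_0$ for all $h\in\cB$, we have
$\|[h,gvg^*]\|_2\le1/5$ for all $h\in\cB$ and $g\in\cS$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:blocks} and put $\widetilde v=Y^*vY$. By (i),
the commutators $[\widetilde h,\widetilde v]$ are $O(\alpha^3)$, so
Theorem~\ref{thm:normalization} applies to $\widetilde v$. Again
by~(i),
\[
 Y[\widetilde h,\widetilde g\widetilde v\widetilde g^*]Y^*
 =[h,\,gYY^*vYY^*g^*]+O(\alpha^3).
\]
The left side has norm at most $\sqrt{n/d}/10\le\sqrt2/10$ in $M_d$.
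Replacing $YY^*$ by $1$ on the right costs at most $2^{-98}$.
\end{proof}

\begin{theorem}[Matrix positivity]\label{thm:positive}
If $M\ge2^{2^{52}}$, then $\tr_df(A)\ge3/4$ for every tuple
$A\in M_d^6$ of selfadjoint contractions.
\end{theorem}
\begin{proof}
Put $\sigma=\sum_j\tr_d(2-u_j(A)-u_j(A)^*)$. Every word evaluates to a
contraction, so the $j$th summand is at least $\|1-u_j(A)\|_2^2$.
If $M\sigma\ge4$, then $\tr_df(A)\ge-3+M\sigma\ge1$.

Otherwise $\sqrt\sigma\le2\eps_0^2$. Let $\widehat A_i$ be the sign of
$A_i$, taken to be $1$ on the kernel. Each variable $X_i$ occurs in
some $u_j$, and H\"older's inequality gives
$|\tr_du_j(A)|\le\tr_d|A_i|$. Hence
\[
 \|A_i-\widehat A_i\|_2^2\le1-\tr_d|A_i|
 \le1-\re\tr_du_j(A)\le\sigma.
\]
Telescoping gives $\|1-u_j(\widehat A)\|_2\le73\sqrt\sigma$ for all
$j$. By Lemma~\ref{lem:recovery}, the values of \eqref{eq:dictionary}
at $\widehat A$ satisfy the hypotheses of
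Theorem~\ref{thm:reflection}. Since $W^2$ is conjugate to $u_1$,
\[
 \|1-\omega(\widehat A)\|_2\le\|[z_2,W]\|_2+\|W^2-1\|_2
 \le\tfrac15+\eps_0<\tfrac14.
\]
At $\widehat A$, the trace of $-1+\omega+\omega^*$ equals
$1-\|1-\omega(\widehat A)\|_2^2>15/16$. Returning to $A$ changes it by
at most $72\sqrt\sigma$, and the penalty $M\sigma$ is nonnegative.
Thus $\tr_df(A)\ge3/4$.
\end{proof}

Together with the count of monomials in Section~\ref{sec:relations}
and Proposition~\ref{prop:negative}, this proves
Theorem~\ref{thm:main}.

\end{document}
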